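\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,longtable}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{eg}{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SHom}{SHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Bal}{Bal}
\newcommand\F{\mathbb F}
\newcommand\HH{\mathscr H}
\newcommand\Sc{\mathscr S}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\ttt{\mathtt t}
\newcommand\ttu{\mathtt u}
\newcommand\TT{\mathtt T}
\newcommand\domby{\trianglelefteqslant}
\newcommand\dom{\trianglerighteqslant}
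\newcommand\ndomby{\ntrianglelefteqslant}
\renewcommand\le\leqslant
\renewcommand\ge\geqslant
\renewcommand\phi\varphi

\title{Domino removal for homomorphisms between Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\HH_n$ be the Iwahori--Hecke algebra of type A with $q=-1$ over any field; in characteristic $2$ this is the group algebra of the symmetric group. Homomorphisms $S^\la\to S^\mu$ between Specht modules for $\HH_n$ need not come from Weyl modules, and need not be dominated in the sense of Fayers and Speyer. We account for these extra homomorphisms, for all $\la$ and $\mu$. Each induces a map in degree $n-2$, from a module built by removing horizontal dominoes from $\la$ to a module built by removing vertical dominoes from $\mu$. This map vanishes only for homomorphisms which come from Weyl modules, and we determine exactly which maps arise.

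As consequences, we describe the endomorphism space of every Specht module, find a substitute for the dominance condition on non-zero homomorphisms, and construct non-dominated homomorphisms. We also give the correction term in the semistandard homomorphism theorem, and evaluate it in closed form whenever the only repeated part is $1$.
\end{abstract}

\section{Introduction}

The Iwahori--Hecke algebra $\HH_n$ of type A deforms the group algebra of the symmetric group, and its representation theory is organised around the Specht modules $S^\la$. When the quantum characteristic $e$ is not $2$, homomorphisms between Specht modules are the same as homomorphisms between Weyl modules for the $q$-Schur algebra \cite{james,dj}. Much follows from this. A non-zero homomorphism $S^\la\to S^\mu$ forces $\la\domby\mu$, every endomorphism is a scalar, and the row and column removal theorems of Fayers and Lyle \cite{fl} and Lyle and Mathas \cite{lm} hold.

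When $e=2$, these statements fail. Fayers and Speyer \cite{fs} recover row and column removal by restricting to \emph{dominated} homomorphisms. But there is no non-zero dominated homomorphism when $\la\ndomby\mu$, and a dominated endomorphism is a scalar. So the phenomena peculiar to $e=2$, such as decomposable Specht modules, are caused by the homomorphisms which their theory leaves out. These have been studied for particular families: hooks \cite{murphy,speyer,hudak}, the partitions considered by Dodge and Fayers \cite{df} and by Donkin and Geranios \cite{dg}, and $2$-separated partitions \cite{bbs}. Hemmer \cite{hemmer} has recently determined the Specht modules with a trivial summand. The closest general result is due to Geranios and Higgins \cite{gh}, who realise the endomorphisms of a Specht module as the maps between two permutation modules of degree $n$ which satisfy a system of relations.

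In this paper we treat all pairs of partitions, over every field. To $\la$ we attach two $\HH_{n-2}$-modules $\Hor(\la)$ and $\Ver(\la)$. They are assembled from the Specht modules obtained by removing a horizontal, respectively a vertical, domino from $\la$. Our main result (Theorem \ref{main}) gives an exact sequence
\[
0\to\Hom(\Delta(\la),\Delta(\mu))\to\Hom(S^\la,S^\mu)\to\Bal(\la,\mu)\to\Ext^1(\Delta(\la),\Delta(\mu)),
\]
where $\Bal(\la,\mu)$ consists of the maps $\Hor(\la)\to\Ver(\mu)$ which satisfy one symmetry condition. The last term vanishes if $\la=\mu$ or $\la\ndomby\mu$, so in these cases $\Bal(\la,\mu)$ is exactly the space of homomorphisms modulo the dominated ones.

Our argument uses the same pair of permutation modules as \cite{gh}, together with the Tate homology of a single generator of $\HH_n$. Several ideas behind it appear elsewhere in other forms. The failure of the Knizhnik--Zamolodchikov functor to be faithful on standard modules is detected at a single reflection \cite{ggor}. Ribbons are linked to the Frobenius twist by the Heisenberg action of Shan and Vasserot \cite{sv}. Frobenius twists also govern the cohomology of Young modules \cite{chn}.

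We should be clear about the limits of our results. They are ungraded and concern level one. They do not give a closed formula for $\dim\End(S^\la)$ in general, and they fall short of a classification of decomposable Specht modules. In particular we do not answer, for the symmetric groups, the question in \cite{df} of whether the label of a decomposable Specht module must be $2$-quotient separated.

The paper is arranged as follows. Section \ref{backsec} collects the facts we need about Hecke algebras, $q$-Schur algebras and quantum matrices. In Section \ref{horsec} we define the horizontal and vertical modules and the notion of a balanced map. Section \ref{domsec} contains the domino removal theorem and its applications, and Section \ref{indsec} is an index of notation.

\section{Background}\label{backsec}

Throughout, $\F$ is a field and $q=-1\in\F$. Modules are finite-dimensional right modules, and maps are written on the left. We fix integers $N\ge n\ge2$, and keep the same $N$ when working in degrees below $n$.

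\subsection{Partitions and dominoes}\label{ptnsec}

Compositions have $N$ non-negative parts, and we omit trailing zeroes. We write $\eps_i$ for the $i$th standard basis vector of $\mathbb Z^N$; an object indexed by a vector with a negative entry is zero. The dominance order is denoted by $\domby$, and the conjugate of a partition $\la$ by $\la'$.

A \emph{removable domino} of $\la$ is a pair $d$ of adjacent nodes whose removal leaves the diagram of a partition, which we call $\la-d$. It is either \emph{horizontal} or \emph{vertical}. Thus $\la$ is $2$-regular when it has no removable vertical domino, and $2$-restricted when it has no removable horizontal domino. We write $\rho\sqcup(1^k)$ for the partition obtained by appending $k$ parts equal to $1$ to $\rho$.

\subsection{The Hecke algebra and permutation modules}\label{heckesec}

The algebra $\HH_n$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_r-q)(T_r+1)=0$. We put $x_r=T_r+1$, so that $x_r^2=0$. The trivial and sign representations coincide.

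Let $E$ have basis $e_1,\dots,e_N$, and regard the basis vectors $e_I$ of $E^{\otimes n}$ as words. The generator $T_r$ acts on positions $r$ and $r+1$ by
\begin{equation}\label{action}
e_ie_i\mapsto qe_ie_i,\qquad e_ie_j\mapsto e_je_i,\qquad e_je_i\mapsto qe_ie_j+(q-1)e_je_i\qquad(i<j).
\end{equation}
For a composition $a$ of $n$, the words of content $a$ span the \emph{permutation module} $M^a$. It is induced from the one-dimensional module for the parabolic subalgebra $\HH_a$. Evaluating at the weakly increasing word identifies $\Hom_{\HH_n}(M^a,W)$ with the set of vectors in $W$ killed by every $x_r\in\HH_a$.

\subsection{The $q$-Schur algebra}\label{schursec}

Let $\Sc=\End_{\HH_n}(E^{\otimes n})$. An $\Sc$-module $Y$ is the direct sum of its weight spaces $Y_a$. Put $\omega=(1^n)$. The Schur functor $fY=Y_\omega$ is exact, and has a right adjoint $GW=\Hom_{\HH_n}(E^{\otimes n},W)$ with $fGW=W$. The module $D^a=GM^a$ is projective, and $\Hom_\Sc(D^a,Y)=Y_a$.

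We say that $Y$ is \emph{torsion-free} if the natural map $Y\to GfY$ is injective. In this case we regard each $Y_a$ as a subspace of $fY$, and set $QY=GfY/Y$. Note that $(QY)_\omega=0$.

We need the following standard facts about the Weyl modules $\Delta(\la)$ and the tensor products $\Lambda^b$ of exterior powers; see \cite[Chapter 4]{mathas} and \cite[Chapters 2--4 and Appendix]{donkin}.
\begin{itemize}
\item[(S1)] Every module with a Weyl filtration is torsion-free. We have $\End_\Sc(\Delta(\la))=\F$. Moreover $\Hom_\Sc(\Delta(\la),\Delta(\mu))=0$ unless $\la\domby\mu$, and $\Ext^1_\Sc(\Delta(\la),\Delta(\mu))=0$ unless $\la\vartriangleleft\mu$.
\item[(S2)] $\Lambda^b$ has a Weyl filtration and is a quotient of $D^\omega$. The dimension of $\Lambda^b_a$ is the number of $0$--$1$ matrices with row sums $a$ and column sums $b$. The module $f\Lambda^b$ is induced from the sign representation of $\HH_b$, so we may identify it with $M^b$.
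\item[(S3)] A module with a Weyl filtration embeds in a direct sum of modules $\Lambda^b$, with cokernel having a Weyl filtration. For $\Delta(\mu)$ there is such an embedding $\iota_\mu:\Delta(\mu)\to\Lambda^{\mu'}$.
\end{itemize}
We use the same letter for an $\Sc$-homomorphism and its image under $f$.

\subsection{Specht modules}\label{spechtsec}

The \emph{Specht module} is $S^\la=f\Delta(\la)$. This is the convention of \cite{mathas}, and gives the row Specht module of \cite{fs} with its grading forgotten. James's Specht module \cite{james} is the dual of $S^\la$.

We recall the Murphy basis from \cite[Chapters 3, 4 and 6]{mathas}. Identify a row-strict $\la$-tableau $\ttt$ with the word whose $r$th letter is the row containing $r$, so that the initial tableau $\ttt^\la$ is the weakly increasing word. There is a surjection $\pi_\la:D^\la\to\Delta(\la)$, and we write $m_\ttt\in S^\la$ for the image of the word $\ttt$. Let $\ttt_{\downarrow r}$ be the subtableau with entries $1,\dots,r$.
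\begin{itemize}
\item[(M1)] The $m_\ttt$ with $\ttt$ standard form a basis of $S^\la$. For any row-strict $\ttt$, the vector $m_\ttt$ is a combination of basis elements $m_\ttu$ such that the shape of $\ttu_{\downarrow r}$ dominates that of $\ttt_{\downarrow r}$ for all $r$.
\item[(M2)] $\Delta(\la)_a$ has a basis indexed by the semistandard $\la$-tableaux $\TT$ of type $a$. The element indexed by $\TT$ is the sum of the $m_\ttt$ over the standard $\ttt$ which give $\TT$ when the entries are merged in blocks of sizes $a_1,a_2,\dots$.
\item[(M3)] Filtering the basis by the shape of $\ttt_{\downarrow n-1}$, with more dominant shapes lower, gives a filtration of $S^\la$ by $\HH_{n-1}$-modules. Its factors are Specht modules, via $m_\ttt\mapsto m_{\ttt_{\downarrow n-1}}$.
\end{itemize}
By (S1), $f$ embeds $\Hom_\Sc(\Delta(\la),\Delta(\mu))$ in $\Hom_{\HH_n}(S^\la,S^\mu)$. We call the elements of the image \emph{semistandard}, and write $\SHom(S^\la,S^\mu)$ for the space they form.

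\subsection{Quantum matrices}\label{matsec}

Let $A$ be the algebra generated by $c_{ij}$ for $1\le i,j\le N$, with relations
\[
c_{ij}c_{il}=c_{il}c_{ij},\qquad c_{kj}c_{il}=qc_{il}c_{kj}\quad(i<k,\ j\le l),
\]
\[
c_{kl}c_{ij}=c_{ij}c_{kl}+(q-1)c_{il}c_{kj}\quad(i<k,\ j<l).
\]
The monomials in the $c_{ij}$ taken in lexicographic order form a basis of $A$ \cite{dd}. Let $A_{a,b}$ be the span of the monomials whose first indices have content $a$ and whose second indices have content $b$. For words $I$ and $J$ put $c_{IJ}=c_{i_1j_1}\dots c_{i_nj_n}$. The relations say exactly that the formula $e_I\mapsto\sum_J\xi(c_{IJ})e_J$ commutes with \eqref{action} for every linear functional $\xi$. We use this formula to identify
\[
\Hom_{\HH_n}(M^a,M^b)=A_{a,b}^*.
\]

The next lemma is the familiar quantum Frobenius property. We include the short proof.

\begin{lemma}\label{central}
The elements $z_{ij}=c_{ij}^2$ are central and algebraically independent. The algebra $A$ is a free $\F[z_{ij}]$-module, with basis the square-free ordered monomials.
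\end{lemma}

\begin{proof}
Since $q^2=1$, only the third relation needs attention. Put $u=c_{ij}$, $w=c_{kl}$ and $y=c_{il}c_{kj}$. Then $wu=uw+(q-1)y$, while $yu=quy$ and $wy=qyw$. Hence
\[
wu^2-u^2w=(q^2-1)uy=0,\qquad w^2u-uw^2=(q^2-1)yw=0.
\]
The other assertions now follow from the monomial basis.
\end{proof}

\section{Horizontal and vertical modules}\label{horsec}

\subsection{Tate homology}\label{tatesec}

Write $x=x_{n-1}$. For an $\HH_n$-module $W$, we define the $\HH_{n-2}$-module
\[
\widehat W=\{w\in W\mid wx=0\}/Wx.
\]
It is zero exactly when $W$ is free over the subalgebra generated by $T_{n-1}$. A homomorphism $\phi$ induces a homomorphism $\widehat\phi$. In degrees less than $2$ we set $\widehat W=0$.

By \eqref{action}, $x$ kills $e_ie_i$, and the span of $e_ie_j$ and $e_je_i$ is free for $i\ne j$. So $\widehat{M^a}$ has a basis given by the words whose last two letters agree, and
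\begin{equation}\label{hatM}
\widehat{M^a}=\bigoplus_iM^{a-2\eps_i}.
\end{equation}

Let $\omega_2=(1^{n-2},2)$. Then $M^{\omega_2}\cong x\HH_n$, and the inclusion of this module in $\HH_n=M^\omega$ is an element of $\Sc$. So if $Y$ is torsion-free, we have $\HH_{n-2}$-modules
\[
(fY)x\ \subseteq\ Y_{\omega_2}\ \subseteq\ (GfY)_{\omega_2}=\{w\in fY\mid wx=0\}.
\]

\begin{defn}\label{hordef}
The \emph{horizontal} and \emph{vertical modules} of a torsion-free module $Y$ are
\[
\Hor(Y)=Y_{\omega_2}/(fY)x,\qquad\Ver(Y)=\widehat{fY}/\Hor(Y)=(QY)_{\omega_2}.
\]
We write $\Hor(\la)$ and $\Ver(\la)$ when $Y=\Delta(\la)$. If $X$ is also torsion-free and $\phi\in\Hom_{\HH_n}(fX,fY)$, then $\partial\phi$ denotes the composite
\[
\Hor(X)\hookrightarrow\widehat{fX}\xrightarrow{\ \widehat\phi\ }\widehat{fY}\twoheadrightarrow\Ver(Y).
\]
\end{defn}

Both $\Hor$ and $\Ver$ are functorial for $\Sc$-homomorphisms, and $\Hor$ preserves surjections.

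\begin{lemma}\label{extreme}
We have $\Hor(D^a)=\widehat{M^a}$ and $\Hor(\Lambda^b)=0$. Hence $\Ver(\Lambda^b)=\widehat{M^b}$.
\end{lemma}

\begin{proof}
The first statement holds because $D^a=GM^a$. By (S2), $\dim\Lambda^b_{\omega_2}$ is half the number of words of content $b$ whose last two letters differ. This is also the dimension of the subspace $M^bx$.
\end{proof}

\subsection{Domino filtrations}\label{filtsec}

The following result explains our terminology.

\begin{propn}\label{filt}
Suppose $\la$ is a partition of $n$.
\begin{enumerate}
\item $\Hor(\la)$ has a filtration with one factor for each removable horizontal domino $h$ of $\la$, and this factor is a quotient of $S^{\la-h}$.
\item $\Ver(\la)$ has a filtration with one factor for each removable vertical domino $v$ of $\la$, and this factor is a submodule of $S^{\la-v}$.
\item If $\la-h\vartriangleleft\la-v$ for all such $h$ and $v$, then the factors are the whole of $S^{\la-h}$ and $S^{\la-v}$.
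\end{enumerate}
\end{propn}

\begin{proof}
List the partitions of $n-2$ contained in $\la$ as $\rho_1,\dots,\rho_s$, in such a way that $\rho_i\dom\rho_j$ implies $i\le j$. Let $S_j$ be the span of the basis elements $m_\ttt$ for which $\ttt_{\downarrow n-2}$ has one of the shapes $\rho_1,\dots,\rho_j$. By (M1) and \eqref{action}, $S_j$ is stable under $\HH_{n-2}$ and $x$. If $\la/\rho_j$ is a domino, then two applications of (M3) give $S_j/S_{j-1}\cong S^{\rho_j}$.

Put $\Pi=\Delta(\la)_{\omega_2}$. By (M2), $\Pi$ has a basis consisting of
\begin{itemize}
\item the $m_\ttt$ with $n-1$ and $n$ in the same row of $\ttt$, and
\item the $m_\ttt x$ with $n-1$ in a higher row than $n$ and in a different column.
\end{itemize}
Multiplication by $x$ induces a map $\bar x:S^\la/\Pi\to\Pi$ with kernel $\Ver(\la)$ and cokernel $\Hor(\la)$. The $S_j$ filter this map. From the basis of $\Pi$, its $j$th graded piece is $0\to S^{\rho_j}$ if $\la/\rho_j$ is a horizontal domino, and $S^{\rho_j}\to0$ if $\la/\rho_j$ is a vertical domino. In all other cases the graded piece is an isomorphism.

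Parts 1 and 2 now follow from the snake lemma. Each connecting map goes from the kernel of the $j$th graded piece to the cokernel of the restriction of $\bar x$ to $S_{j-1}$. Under the hypothesis of part 3, every $\la-v$ precedes every $\la-h$ in our list, so these maps all vanish.
\end{proof}

\begin{eg}
For $\la=(3,1^2)$ we get $\Hor(\la)\cong S^{(1^3)}$ and $\Ver(\la)\cong S^{(3)}$. For $\la=(2^2)$ the hypothesis of part 3 fails, and both modules are zero. Indeed, $S^{(2^2)}$ restricts to the projective $\HH_3$-module $S^{(2,1)}$, and $T_3$ is conjugate to $T_1$.
\end{eg}

\subsection{Balanced maps}\label{balsec}

By \eqref{hatM}, an $\HH_{n-2}$-homomorphism $R:\widehat{M^a}\to\widehat{M^b}$ is a family of components $r_{ij}\in A_{a-2\eps_i,b-2\eps_j}^*$. For a functional $\xi$ on $A$, let $z_{kl}\xi$ denote the functional $y\mapsto\xi(yz_{kl})$. We say that $R$ is \emph{balanced} if
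\begin{equation}\label{balanced}
z_{kl}r_{ij}=z_{ij}r_{kl}\qquad\text{for all }i,j,k,l.
\end{equation}
In words, the map which $R$ induces on Tate homology commutes with interchanging the last two pairs of equal letters. This reading follows from the first assertion of the next proposition.

\begin{propn}\label{koszul}
If $\xi\in\Hom_{\HH_n}(M^a,M^b)$, then $\widehat\xi$ has components $z_{ij}\xi$. The map $\xi\mapsto\widehat\xi$ has kernel $\Lambda^b_a$, and its image is the space of balanced maps.
\end{propn}

\begin{proof}
The coefficient of $e_Je_je_j$ in $\xi(e_Ie_ie_i)$ is $\xi(c_{IJ}z_{ij})$, which gives the first assertion.

Let $U$ be the span of the $z_{ij}$. By Lemma \ref{central}, the Koszul sequence
\[
{\textstyle\bigwedge^2}U\otimes A\longrightarrow U\otimes A\longrightarrow A\longrightarrow A/UA\longrightarrow0
\]
is exact. Take its part of weight $(a,b)$ and dualise. The dual of the middle map is $\xi\mapsto(z_{ij}\xi)$, and the kernel of the dual of the first map is defined by \eqref{balanced}. This identifies the image.

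The kernel of $\xi\mapsto\widehat\xi$ is $(A/UA)_{a,b}^*$, whose dimension is the number of square-free ordered monomials of weight $(a,b)$. By (S2) this is $\dim\Lambda^b_a$. On the other hand, an element of $\Lambda^b_a=\Hom_\Sc(D^a,\Lambda^b)$ maps $\Hor(D^a)$ into $\Hor(\Lambda^b)$, so it lies in the kernel by Lemma \ref{extreme}.
\end{proof}

\begin{defn}\label{baldef}
Suppose $X$ is torsion-free and $Y$ has a Weyl filtration. An $\HH_{n-2}$-homomorphism $R:\Hor(X)\to\Ver(Y)$ is \emph{balanced} if
\[
\Ver(\iota)\circ R\circ\Hor(\pi):\widehat{M^a}\longrightarrow\widehat{M^b}
\]
satisfies \eqref{balanced} for all $\Sc$-homomorphisms $\pi:D^a\to X$ and $\iota:Y\to\Lambda^b$. We write $\Bal(X,Y)$ for the space of balanced maps, and $\Bal(\la,\mu)$ for $\Bal(\Delta(\la),\Delta(\mu))$.
\end{defn}

We shall see below that for Weyl modules it is enough to test the single pair $\pi_\la$, $\iota_\mu$.

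\section{Domino removal for homomorphisms}\label{domsec}

\subsection{The domino removal theorem}\label{mainsec}

\begin{thm}[Domino removal]\label{main}
Suppose $X$ is a torsion-free $\Sc$-module and $Y$ has a Weyl filtration. Then there is an exact sequence
\begin{multline*}
0\longrightarrow\Hom_\Sc(X,Y)\longrightarrow\Hom_{\HH_n}(fX,fY)\xrightarrow{\ \partial\ }\Bal(X,Y)\\
\longrightarrow\Ext^1_\Sc(X,Y)\longrightarrow\Ext^1_{\HH_n}(fX,fY).
\end{multline*}
In particular, the following hold for partitions $\la$ and $\mu$ of $n$.
\begin{enumerate}
\item A homomorphism $\phi:S^\la\to S^\mu$ is semistandard if and only if $\partial\phi=0$.
\item If $\la\ndomby\mu$, then $\Hom_{\HH_n}(S^\la,S^\mu)\cong\Bal(\la,\mu)$.
\item $\End_{\HH_n}(S^\la)/\F\cong\Bal(\la,\la)$.
\item $\Hom_{\HH_n}(M^a,S^\mu)/\Delta(\mu)_a\cong\Bal(D^a,\Delta(\mu))$ for every composition $a$.
\end{enumerate}
\end{thm}

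\begin{rmk}
If $\mu$ is $2$-regular or $\la$ is $2$-restricted, then $\Ver(\mu)$ or $\Hor(\la)$ is zero by Proposition \ref{filt}. So part 1 contains the known fact that every homomorphism is then semistandard.
\end{rmk}

The proof rests on a description of the homomorphisms into $QY$. Suppose $\theta\in\Hom_\Sc(X,QY)$. Its restriction to the weight $\omega_2$ kills $(fX)x$, because $(QY)_\omega=0$. So it induces a map $\partial\theta:\Hor(X)\to\Ver(Y)$. If $\theta$ is the composite $X\to GfY\to QY$ arising from $\phi:fX\to fY$, then $\partial\theta=\partial\phi$.

\begin{lemma}\label{leftexact}
If $0\to Y'\to Y\to Y''\to0$ is an exact sequence of torsion-free modules, then $0\to QY'\to QY\to QY''$ is exact.
\end{lemma}

\begin{proof}
The functor $Gf$ is left exact and $Y''\to GfY''$ is injective, so this follows from the snake lemma.
\end{proof}

\begin{propn}\label{key}
For $X$ and $Y$ as in Theorem \ref{main}, the map $\partial$ is a bijection from $\Hom_\Sc(X,QY)$ to $\Bal(X,Y)$.

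Moreover, let $\pi:P_0\to X$ be a surjection from a direct sum of modules $D^a$, and let $\iota:Y\to L^0$ be an embedding as in \textup{(S3)}. Then $R$ is balanced as soon as every block of $\Ver(\iota)R\Hor(\pi)$ satisfies \eqref{balanced}.
\end{propn}

\begin{proof}
First we observe that
\[
\Hom_\Sc(D^a,Q\Lambda^b)=\Hom_{\HH_n}(M^a,M^b)/\Lambda^b_a.
\]
By Lemma \ref{extreme}, $\partial$ is given on this space by $\xi\mapsto\widehat\xi$. So by Proposition \ref{koszul}, it is a bijection onto the maps satisfying \eqref{balanced}. The same holds, block by block, for direct sums of modules $D^a$ and $\Lambda^b$; we call this the \emph{basic case}. Since $\partial$ is natural in $X$ and $Y$, it follows that $\partial\theta$ is always balanced.

Now extend $\pi$ and $\iota$ to exact sequences
\[
P_1\xrightarrow{\ d\ }P_0\xrightarrow{\ \pi\ }X\to0,\qquad0\to Y\xrightarrow{\ \iota\ }L^0\xrightarrow{\ d'\ }L^1.
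\]
Here $P_1$ is a sum of modules $D^a$, and $L^1$ is obtained by applying (S3) to the cokernel of $\iota$. Two applications of Lemma \ref{leftexact} show that
\begin{equation}\label{Qseq}
0\to QY\to QL^0\to QL^1
\end{equation}
is exact. In particular, $\Ver(\iota)$ is injective.

If $\partial\theta=0$, then $Q(\iota)\theta\pi=0$ by the basic case, and so $\theta=0$. Thus $\partial$ is injective.

Finally, suppose the blocks of $\widetilde R=\Ver(\iota)R\Hor(\pi)$ satisfy \eqref{balanced}. By the basic case, $\widetilde R=\partial\widetilde\theta$ for some $\widetilde\theta:P_0\to QL^0$. Since $\pi d=0$ and $d'\iota=0$, we have
\[
\partial(\widetilde\theta d)=\widetilde R\Hor(d)=0,\qquad\partial(Q(d')\widetilde\theta)=\Ver(d')\widetilde R=0.
\]
By the basic case again, $\widetilde\theta d=0$ and $Q(d')\widetilde\theta=0$. So by \eqref{Qseq} we can write $\widetilde\theta=Q(\iota)\theta\pi$ with $\theta:X\to QY$. As $\Hor(\pi)$ is surjective and $\Ver(\iota)$ is injective, we get $\partial\theta=R$. This proves both remaining assertions.
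\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply $\Hom_\Sc(X,-)$ to the sequence $0\to Y\to GfY\to QY\to0$. By adjunction $\Hom_\Sc(X,GfY)=\Hom_{\HH_n}(fX,fY)$, and Proposition \ref{key} identifies the next term with $\Bal(X,Y)$.

The long exact sequence continues with $\Ext^1_\Sc(X,Y)\to\Ext^1_\Sc(X,GfY)$, and $f$ embeds the latter space in $\Ext^1_{\HH_n}(fX,fY)$. To see this, suppose an extension $Z$ of $X$ by $GfY$ splits after applying $f$. Then a retraction $fZ\to fY$ gives, by adjunction, a retraction $Z\to GfY$.

Parts 1--3 now follow from (S1), and part 4 from the projectivity of $D^a$.
\end{proof}

Part 1 can be put in a form which does not mention Weyl modules.

\begin{cory}\label{stable}
A homomorphism $\phi:S^\la\to S^\mu$ is semistandard if and only if the composite $\iota_\mu\phi\pi_\la:M^\la\to M^{\mu'}$ factors through a projective $\HH_n$-module.
\end{cory}

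\begin{proof}
If $\phi$ is semistandard, the composite comes from a map $D^\la\to\Lambda^{\mu'}$. This lifts to $D^\omega$ by (S2), and $fD^\omega=\HH_n$. Conversely, a projective module has zero Tate homology. So if the composite factors through one, then $\Ver(\iota_\mu)(\partial\phi)\Hor(\pi_\la)=0$, and hence $\partial\phi=0$.
\end{proof}

\subsection{Dominance and direct summands}\label{sumsec}

Let $h(\la/\kappa)$ be the number of ways to pass from $\la$ to $\kappa$ by removing horizontal dominoes one at a time. Define $v(\mu/\rho)$ in the same way with vertical dominoes.

\begin{thm}[Domino dominance]\label{dominance}
For all partitions $\la$ and $\mu$ of $n$,
\[
\dim\Hom_{\HH_n}(S^\la,S^\mu)\le\sum_{|\kappa|=|\rho|}h(\la/\kappa)\,v(\mu/\rho)\dim\SHom(S^\kappa,S^\rho).
\]
In particular, if $\Hom_{\HH_n}(S^\la,S^\mu)\ne0$, then for some $k\ge0$ we can remove $k$ horizontal dominoes from $\la$ and $k$ vertical dominoes from $\mu$ to leave partitions $\kappa\domby\rho$.
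\end{thm}

\begin{proof}
A map from a quotient of $S^{\la-h}$ to a submodule of $S^{\mu-v}$ is a map $S^{\la-h}\to S^{\mu-v}$. So Theorem \ref{main} and Proposition \ref{filt} give
\[
\dim\Hom(S^\la,S^\mu)\le\dim\SHom(S^\la,S^\mu)+\sum_{h,v}\dim\Hom(S^{\la-h},S^{\mu-v}).
\]
Now use induction on $n$, the case $n<2$ being trivial. The last statement follows from (S1).
\end{proof}

\begin{cory}\label{summand}
A proper non-zero direct summand of a Specht module is never free over the subalgebra generated by $T_{n-1}$.
\end{cory}

\begin{proof}
The projection $\phi$ onto a summand $B$ is not a scalar, so $\partial\phi\ne0$ by Theorem \ref{main}. But $\widehat\phi$ factors through $\widehat B$.
\end{proof}

\begin{rmk}
In characteristic $2$, this says that a vertex of any indecomposable summand of a decomposable Specht module contains a transposition. So no such summand is induced from the alternating group, and none restricts to a projective $\F\mathfrak S_3$-module. The second observation excludes the basic spin modules for $n\ge3$.
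\end{rmk}

\subsection{Removing the outermost dominoes}\label{outersec}

Now we use the surjectivity in Theorem \ref{main} to construct homomorphisms. If $\la_1\ge\la_2+2$, we let $h$ denote the removable domino in the first row of $\la$. If $\mu'_1\ge\mu'_2+2$, we let $v$ denote the removable domino in the first column of $\mu$.

We begin by normalising $\iota_\mu$. The only $0$--$1$ matrix with row sums $\mu$ and column sums $\mu'$ is the diagram of $\mu$. So by Proposition \ref{koszul}, $\iota_\mu\pi_\mu$ is a multiple of the functional dual to the corresponding ordered monomial. Generators of $A$ with the same first index commute. Hence, after rescaling,
\begin{equation}\label{iota}
\iota_\mu(m_{\ttt^\mu})=\sum_Je_J,
\end{equation}
summing over the words $J=J_1J_2\dots$ in which each $J_r$ is a permutation of $1,\dots,\mu_r$.

\begin{lemma}\label{outer}\leavevmode
\begin{enumerate}
\item Suppose $\la_1\ge\la_2+2$. There is a surjection $p:\Hor(\la)\to S^{\la-h}$ whose kernel is filtered by quotients of the $S^{\la-h'}$, for removable horizontal dominoes $h'\ne h$. The composite $p\Hor(\pi_\la)$ equals $\pi_{\la-h}$ on $M^{\la-2\eps_1}$, and is zero on the other summands of $\widehat{M^\la}$.
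\item Suppose $\mu'_1\ge\mu'_2+2$. There is an injection $g:S^{\mu-v}\to\Ver(\mu)$, which is bijective if $v$ is the only removable vertical domino of $\mu$. The composite $\Ver(\iota_\mu)g$ is the map $\iota_{\mu-v}$ into the summand $M^{\mu'-2\eps_1}$ of $\widehat{M^{\mu'}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We keep the notation from the proof of Proposition \ref{filt}.

1. Here $\rho_s=\la-h$, and we let $p$ be induced by $\Pi\to S_s/S_{s-1}$. Suppose the word $\ttt$ ends in $e_ie_i$ with $i>1$. Then the first row of $\ttt_{\downarrow n-2}$ has length $\la_1$, so $m_\ttt\in S_{s-1}$ by (M1). On the summand $M^{\la-2\eps_1}$, the composite sends the weakly increasing word to $m_{\ttt^{\la-h}}$, and so it equals $\pi_{\la-h}$.

2. Applying the same construction to $\mu$, we have $\rho_1=\mu-v$ and $S_1\cap\Pi=0$. So $S_1\cong S^{\mu-v}$ embeds in $\Ver(\mu)$, and this gives $g$. It is bijective in the stated case by Proposition \ref{filt}. The module $S_1$ is generated by $m_{\ttt^\mu}$, and \eqref{iota} gives $\iota_\mu(m_{\ttt^\mu})=\iota_{\mu-v}(m_{\ttt^{\mu-v}})e_1e_1$.
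\end{proof}

Suppose both parts of the lemma apply, and take $\theta:S^{\la-h}\to S^{\mu-v}$. Then the only component of $\Ver(\iota_\mu)g\theta p\Hor(\pi_\la)$ which can be non-zero is $r_{11}=\iota_{\mu-v}\theta\pi_{\la-h}$. So by Proposition \ref{key},
\begin{equation}\label{criterion}
g\theta p\text{ is balanced}\iff z_{kl}r_{11}=0\text{ for all }(k,l)\ne(1,1).
\end{equation}

\begin{thm}\label{add}
Suppose $\la_1\ge\la_2+2$ and $\mu'_1\ge\mu'_2+2$, and that $\la=\mu$ or $\la\ndomby\mu$. Then for every semistandard $\theta:S^{\la-h}\to S^{\mu-v}$ there is a homomorphism $\phi:S^\la\to S^\mu$ with $\partial\phi=g\theta p$. Hence
\[
\dim\Hom_{\HH_n}(S^\la,S^\mu)\ge\delta_{\la\mu}+\dim\SHom(S^{\la-h},S^{\mu-v}).
\]
\end{thm}

\begin{proof}
As $\theta$ is semistandard, $r_{11}$ comes from an $\Sc$-homomorphism in degree $n-2$. So every $z_{kl}r_{11}$ is zero by Proposition \ref{koszul}. Now apply \eqref{criterion} and Theorem \ref{main}.
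\end{proof}

\begin{eg}
Take $\la=(4,2,1^2)$. Then $\Hor(\la)=S^{(2^2,1^2)}$ and $\Ver(\la)=S^{(4,2)}$ by Proposition \ref{filt}. Every map between these modules is semistandard, because $(4,2)$ is $2$-regular, and is therefore balanced. So
\[
\End(S^\la)/\F\cong\Hom(S^{(2^2,1^2)},S^{(4,2)})
\]
over every field.
\end{eg}

In the next result any number of dominoes can be removed, and the homomorphism space is preserved.

\begin{thm}\label{literal}
Suppose $\kappa$ and $\rho$ are non-empty partitions of the same size, with $\rho$ $2$-regular and $\kappa_1=\rho_1$. For $k\ge0$ put $\la=\kappa+2k\eps_1$ and $\mu=\rho\sqcup(1^{2k})$. Then
\[
\Hom(S^\la,S^\mu)\cong\Hom(S^\kappa,S^\rho).
\]
\end{thm}

\begin{proof}
We use induction on $k$, so suppose $k\ge1$. Then $\la_1>\mu_1$, and Theorem \ref{main} gives $\Hom(S^\la,S^\mu)\cong\Bal(\la,\mu)$.

The only removable vertical domino of $\mu$ is $v$, so $g$ is an isomorphism. At most $k-1$ further vertical dominoes can be removed from $\mu-v$, and doing so does not alter the first row. So by Theorem \ref{dominance}, $\Hom(S^\nu,S^{\mu-v})=0$ whenever $\nu_1>\rho_1+2k-2$. This applies to $\nu=\la-h'$ for each $h'\ne h$. Hence, by Lemma \ref{outer}, every map $\Hor(\la)\to\Ver(\mu)$ has the form $g\theta p$ for a unique $\theta:S^{\la-h}\to S^{\mu-v}$.

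It remains to show that each of these maps is balanced. If $k=1$, then $\theta$ is semistandard since $\rho$ is $2$-regular, and we argue as in Theorem \ref{add}. If $k>1$, then the previous paragraph, with $k-1$ in place of $k$, shows that $\partial\theta$ has the form $g\theta'p$. So by Lemma \ref{outer}, all components of $\widehat{r_{11}}$ vanish except possibly $z_{11}r_{11}$. Thus \eqref{criterion} holds, and we get $\Hom(S^\la,S^\mu)\cong\Hom(S^{\la-h},S^{\mu-v})$.
\end{proof}

\begin{rmk}
For $k\ge1$, none of the non-zero homomorphisms in Theorem \ref{literal} is dominated. By row removal for Weyl modules \cite{lm}, we can arrange $\kappa_1=\rho_1$ by adding a common long first row. So every homomorphism space between Weyl modules whose target has a $2$-regular label reappears as a space of homomorphisms between Specht modules going against the dominance order.
\end{rmk}

\subsection{Semistandard homomorphisms}\label{sstdsec}

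Let $K_{\mu a}=\dim\Delta(\mu)_a$ be the Kostka number. The semistandard homomorphism theorem \cite[13.13]{james}, \cite{dj} gives $\dim\Hom(M^a,S^\mu)=K_{\mu a}$ when $\mu$ is $2$-regular. Dually, this is the dimension of the space of maps from James's Specht module to $M^a$.

Theorem \ref{main}(4) supplies the correction term for arbitrary $\mu$. It also shows that the uncorrected formula holds for all $a$ exactly when $\Ver(\mu)=0$; for the necessity, take $a=\omega_2$. We finish by evaluating the correction for all partitions in which only the part $1$ is repeated. These include the hooks, and the families studied in \cite{df,dg,gh}.

\begin{thm}\label{sstd}
Suppose $\rho$ is $2$-regular, and put $\mu^{(j)}=\rho\sqcup(1^{2j})$. Then for every $k\ge0$ and every composition $a$ of $|\mu^{(k)}|$,
\[
\dim\Hom\bigl(M^a,S^{\mu^{(k)}}\bigr)=\sum_{j=0}^k\ \sum_{|\alpha|=j}K_{\mu^{(k-j)},\,a-2\alpha},
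\]
where $\alpha$ runs over compositions. In particular, this dimension does not depend on $\F$.
\end{thm}

\begin{proof}
For $0\le j\le k$ let $G_j=GS^{\mu^{(j)}}=\bigoplus_a\Hom(M^a,S^{\mu^{(j)}})$, and put $G_j=0$ for $j<0$. If $j\ge1$, then Lemma \ref{outer}(2) identifies $\Ver(\mu^{(j)})$ with $S^{\mu^{(j-1)}}$. So for $\phi\in G_j$, the map $\partial\phi$ has components $\partial_i\phi\in G_{j-1}$ for $1\le i\le N$, and $\partial_i$ lowers weights by $2\eps_i$. We set $\partial_i=0$ on $G_0$, in accordance with $\Ver(\rho)=0$.

Write $\iota$ for each of the embeddings $\iota_{\mu^{(j)}}$. By Lemma \ref{outer}(2) and Proposition \ref{koszul},
\[
z_{i1}(\iota\phi)=\iota\,\partial_i\phi,\qquad z_{il}(\iota\phi)=0\quad\text{for }l>1.
\]
It follows that the $\partial_i$ commute. It also follows that a family $(\phi_i)$ of elements of $G_{j-1}$ defines a balanced map if and only if $\partial_l\phi_i=\partial_i\phi_l$ for all $i$ and $l$. So by Theorem \ref{main}(4), the sequence
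\[
0\to\Delta(\mu^{(j)})\to G_j\to\bigoplus_iG_{j-1}\to\bigoplus_{i<l}G_{j-2}
\]
is exact for $0\le j\le k$.

Now regard $C=\bigoplus_{j=0}^kG_j^*$ as a graded module for the polynomial ring $\F[y_1,\dots,y_N]$, with $y_i$ acting as the transpose of $\partial_i$. Dualising the sequence above and comparing with the Koszul complex, we find that in each degree $j\le k$
\[
\Tor_0(\F,C)_j=\Delta(\mu^{(j)})^*,\qquad\Tor_1(\F,C)_j=0.
\]
So the minimal free cover of $C$, chosen compatibly with weights, is an isomorphism in degrees up to $k$. Counting the vectors of degree $k$ and weight $a$ gives the formula.
\end{proof}

\begin{eg}
Take $\rho=(2)$, $k=1$ and $a=(4)$. The only non-zero term is $K_{(2),(2)}=1$. So $S^{(2,1^2)}$ has a unique one-dimensional submodule, although there is no semistandard $(2,1^2)$-tableau of type $(4)$.
\end{eg}

\section{Index of notation}\label{indsec}

The table lists our notation, with the subsection in which each item is introduced.

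\begin{longtable}{@{}p{3.1cm}p{10.2cm}p{1cm}@{}}
$\la-d$&the result of removing a domino $d$ from $\la$&\ref{ptnsec}\\
$\rho\sqcup(1^k)$&$\rho$ with $k$ parts equal to $1$ appended&\ref{ptnsec}\\
$\HH_n$, $x_r$&the Hecke algebra with $q=-1$, and the element $T_r+1$&\ref{heckesec}\\
$M^a$&a permutation module&\ref{heckesec}\\
$\Sc$, $f$, $G$&the $q$-Schur algebra, the Schur functor and its right adjoint&\ref{schursec}\\
$QY$&$GfY/Y$&\ref{schursec}\\
$D^a$, $\Delta(\la)$, $\Lambda^b$&projective modules, Weyl modules, products of exterior powers&\ref{schursec}\\
$\iota_\mu$&the embedding $\Delta(\mu)\to\Lambda^{\mu'}$&\ref{schursec}\\
$S^\la$, $m_\ttt$&a Specht module and its Murphy basis&\ref{spechtsec}\\
$\pi_\la$&the surjection $D^\la\to\Delta(\la)$&\ref{spechtsec}\\
$\SHom$&the space of semistandard homomorphisms&\ref{spechtsec}\\
$A$, $z_{ij}$&the quantum matrix algebra, and the central elements $c_{ij}^2$&\ref{matsec}\\
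$\widehat W$&the Tate homology of $W$&\ref{tatesec}\\
$\Hor$, $\Ver$&the horizontal and vertical modules&\ref{tatesec}\\
$\partial\phi$&the map from $\Hor$ to $\Ver$ induced by $\phi$&\ref{tatesec}\\
$\Bal$&the space of balanced maps&\ref{balsec}\\
$p$, $g$&the maps attached to the outermost dominoes&\ref{outersec}\\
$K_{\mu a}$&a Kostka number&\ref{sstdsec}
\end{longtable}

\end{document}
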